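\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\def\A{\mathcal{A}} \def\B{\mathcal{B}} \def\D{\mathcal{D}}
\def\H{\mathcal{H}} \def\S{\mathcal{S}}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\N{\mathbb{N}}
\def\h{\mathsf{h}} \def\s{\sigma} \def\bs{\breve{\sigma}}
\def\id{\mathrm{id}} \def\tr{\mathrm{tr}} \def\ot{\otimes}

\begin{document}

\title{Berezin Quantization From Arbitrary Compact Quantum Groups,
and Fuzzy Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berezin quantization approximates a coadjoint orbit of a compact Lie group by
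matrix algebras with the same symmetry. Sain proposed an extension to
coamenable compact quantum groups of Kac-type.

We construct such a quantization for a primitive-like vector of any compact
quantum group. The limit is always a C$^*$-algebra, the quantization maps are
completely positive and asymptotically multiplicative, and their ranges
converge to the limit in complete quantum Gromov-Hausdorff distance. A
condition on the growth of quantum dimensions is necessary and sufficient for
the Berezin symbol to identify the limit with a quantum homogeneous space. We
show by example that Sain's theorem requires such a correction.

As an application, full matrix algebras converge to every quantum flag manifold
of every $q$-deformed compact semisimple Lie group, both in a continuous field
and metrically. In this generality the continuous field was known only under a
conjecture of Bhattacharjee, Giselsson and Neshveyev.
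\end{abstract}

\tableofcontents

\section{Introduction}

A fuzzy space is a sequence of finite dimensional algebras which approximates
the functions on a space and keeps its symmetry. The basic examples come from
a compact semisimple Lie group $G$ and a dominant weight $\lambda$. The
algebras $B(V_{n\lambda})$ of operators on the highest weight modules converge
to the coadjoint orbit of $\lambda$, in a continuous field of C$^*$-algebras
by Landsman \cite{Lan}, and in quantum Gromov-Hausdorff distance by Rieffel
\cite{Re3}.

In \cite{Sa} Sain replaces $G$ by a coamenable compact quantum group $A$ of
Kac-type, and the highest weight vector by a \emph{primitive-like} vector. This
is a unit vector $\xi$ in an irreducible unitary representation $(u,\H)$ such
that, for each $n$, the subrepresentation $(u^n,\H^n)$ of $\H^{\ot n}$
generated by $\xi^n=\xi^{\ot n}$ is irreducible. Let $P^n$ be the projection
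onto $\C\xi^n$, and let $P=P^1$. Theorem 1.1 of \cite{Sa} asserts that the
cyclic subspaces of $B(\H^n)$ generated by the $P^n$ converge to the operator
system of elements of $A$ fixed by the stabilizer of $P$. The convergence is in
a continuous field of operator systems, and in quantum Gromov-Hausdorff
distance for right-invariant regular Lip-norms. Sain expects that the Kac
condition, which excludes the $q$-deformations $G_q$, can be removed, but that
coamenability cannot.

Our aim is to treat all compact quantum groups, and to keep track of the
product as well as the order. In what follows $A$ is a full compact quantum
group with polynomial subalgebra $\A$, coproduct $\Delta$, counit $\varepsilon$
and Haar state $\h$, and $\xi$ is a primitive-like vector. We write $\rho$ for
the Woronowicz operator of $u$, $d_n$ for the quantum dimension of $u^n$, and
$\omega_n$ for the vector state of $\xi^n$. The action of $A$ on $B(\H^n)$ and
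the Berezin symbol $\s^n:B(\H^n)\to A$ are
\[ \alpha^n(T)=u^n(T\ot 1)(u^n)^*, \qquad \s^n=(\omega_n\ot\id)\alpha^n . \]
We use the joint state stabilizer of all of the $P^n$, and its homogeneous
space:
\begin{align*}
H&=\{\mu\in S(A) \mid (\id\ot\mu)\alpha^n(P^n)=P^n \text{ for all } n\},\\
A^H&=\{a\in A \mid (\mu\ot\id)\Delta a=a \text{ for all } \mu\in H\}.
\end{align*}
We abbreviate ``unital completely positive'' to ``ucp.'' Our main result is the
following.

\begin{theorem}\label{main}
Let $A$ be any compact quantum group and let $\xi$ be a primitive-like vector.
There are a unital C$^*$-algebra $\B^\infty$ with an ergodic action of $A$, and
equivariant ucp maps $\iota^n:B(\H^n)\to\B^\infty$ and
$\beta^n:\B^\infty\to B(\H^n)$, with the following properties. Put
$\B^n=\beta^n(\B^\infty)$.
\begin{enumerate}
\item[(a)] The $B(\H^n)$ and $\B^\infty$ form a continuous field of
C$^*$-algebras over $\N\cup\{\infty\}$, and the $\beta^n$ give a strict
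quantization. For all $b,c\in\B^\infty$,
\[ \|\beta^n(b)\|\to\|b\|,\quad
\|\beta^n(bc)-\beta^n(b)\beta^n(c)\|\to0,\quad \iota^n\beta^n(b)\to b. \]
\item[(b)] Let $L_A$ be a regular Lip-norm on $A$ which is faithful
(Definition \ref{faithful}; this is automatic if $A$ is coamenable). Then $L_A$
induces Lip-norms $L_n$ on $\B^n$ and $L$ on $\B^\infty$, and $(\B^n,L_n)$
converges to $(\B^\infty,L)$ in complete quantum Gromov-Hausdorff distance.
\item[(c)] There is an injective $*$-homomorphism $\s:\B^\infty\to A$ with
range $A^H$ and with $\s\iota^n=\s^n$ for all $n$ if and only if
\begin{equation}\label{growth}
\lim_{n\to\infty}d_n^{1/n}=\langle\rho^{-1}\xi,\xi\rangle .
\end{equation}
In this case $\beta^n$ becomes the adjoint of the Berezin symbol, and $\B^n$ is
the cyclic subspace generated by $P^n$.
\end{enumerate}
\end{theorem}

As in \cite{Sa}, the term strict quantization involves no condition on Poisson
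brackets. When (\ref{growth}) holds we say that $\xi$ has \emph{minimal
growth}. For $A$ of Kac-type this means that $\dim\H^n$ grows
subexponentially.

Theorem \ref{main} corrects the theorem of \cite{Sa} as well as extending it.
In Section 6.2 we give two coamenable Kac-type counterexamples to that theorem.
The first shows that the stabilizer of $P$ must be replaced by $H$. In the
second, $A^H$ is commutative while the limit is the CAR algebra, so
(\ref{growth}) cannot be omitted.

Our principal application is to the case which \cite{Sa} leaves open. Since
$G_q\cong G_{1/q}$, we may take $q\geq1$.

\begin{theorem}\label{flag}
Let $G$ be a simply connected compact semisimple Lie group, let $q\geq 1$, and
let $\xi$ be a highest weight unit vector in a simple $G_q$-module $V_\lambda$.
Then $\xi$ has minimal growth, $\B^n=B(V_{n\lambda})$, and $A^H$ is the quantum
flag manifold $C(K_q\backslash G_q)$ determined by $\lambda$. Thus the full
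matrix algebras $B(V_{n\lambda})$ converge to $C(K_q\backslash G_q)$ in a
continuous field of C$^*$-algebras, and in complete quantum Gromov-Hausdorff
distance for every regular Lip-norm on $C(G_q)$.
\end{theorem}

The closest earlier work is that of Bhattacharjee, Giselsson and Neshveyev
\cite{BGN}. They obtain this continuous field from a conjecture on
Clebsch-Gordan coefficients, which they verify for $G=SU(N)$ when $\lambda$ is
regular or a multiple of the first fundamental weight. For coamenable $A$, Li
\cite{Li} shows that a continuous field of ergodic actions with locally
constant multiplicities is also metrically continuous, so the field is the main
difficulty. In \cite{AKK} Aguilar, Kaad and Kyed prove that certain fuzzy
spheres converge to the Podle\'s sphere. Their metric comes from a Dirac
operator, and we do not treat such metrics here. Berezin transforms for the
flag manifolds of $SU_q(N)$ appear in \cite{INT}, and approximations of quantum
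groups by truncated operator systems in \cite{Re4} and \cite{Le}.

The inductive system from which we build $\B^\infty$ is not new. It is used by
Hawkins \cite{Haw} for coadjoint orbits, and by Vaes and Vergnioux \cite{VV}
for free orthogonal quantum groups, where estimates on Jones-Wenzl projections
show that the limit is an algebra. Andersson \cite{An} claims that the limit is
an algebra for every subproduct system, but gaps in that paper are pointed out
in \cite{BGN}. Our observation is that for irreducible $\H^n$ no estimate on
projections is needed. The failure of multiplicativity is a positive element of
a fixed spectral subspace, and its expectation is an increment of a convergent
sequence. By ergodicity the expectation controls the norm, uniformly in $n$.

Section 2 contains background and two preliminary lemmas. In Section 3 we
construct $\B^\infty$ and prove (a). In Section 4 we prove (c) and then (b).
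Section 5 extends the convergence to the spaces which Sain attaches to an
ergodic action. Section 6 contains the proof of Theorem \ref{flag} and the
counterexamples. In the appendix we prove the asymptotic properties of
Clebsch-Gordan coefficients predicted in \cite{BGN}.

\section{Preliminaries}

\subsection{Representations and Quantum Dimension}

We follow Chapter 1 of \cite{NT}. Tensor products of C$^*$-algebras are
minimal, and the tensor product of representations $v$ and $w$ is
$v_{13}w_{23}$. Each finite dimensional unitary representation $v$ has a
positive invertible operator $\rho_v$ with $\tr\rho_v=\tr\rho_v^{-1}=d_v$.
These operators are compatible with intertwiners, and
$\rho_{v\ot w}=\rho_v\ot\rho_w$. They all equal $1$ exactly when $A$ is of
Kac-type. For irreducible $v$ the orthogonality relations are
\begin{equation}\label{orth}
\h(v_{kl}v_{ij}^*)=\delta_{ki}(\rho_v)_{jl}/d_v,\qquad
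\h(v_{ij}^*v_{kl})=\delta_{jl}(\rho_v^{-1})_{ki}/d_v ,
\end{equation}
and coefficients of inequivalent irreducibles are orthogonal in both senses. We
can rewrite (\ref{orth}) as
\begin{equation}\label{orth2}
(\id\ot\h)(v(T\ot1)v^*)=\frac{\tr(\rho_vT)}{d_v}1,\quad
(\id\ot\h)(v^*(T\ot1)v)=\frac{\tr(\rho_v^{-1}T)}{d_v}1 .
\end{equation}
Let $\hat A$ be the set of classes of irreducible representations, with
representatives $u^\gamma$. For finite $\S\subseteq\hat A$, let $A_\S$ be the
span of the $u^\gamma_{jk}$ with $\gamma\in\S$.

\subsection{Ergodic Actions}

Let $\alpha:B\to B\ot A$ be an action on a unital C$^*$-algebra \cite{Po}. For
$\mu\in A'$ put $\alpha_\mu=(\id\ot\mu)\alpha$, so that
$\alpha_\varepsilon=\id$. The spectral subspace $B_\S$ consists of those $b$
with $\alpha(b)\in B\ot A_\S$. We say that $\mu$ is supported on $\S$ if it
vanishes on the $u^\gamma_{jk}$ with $\gamma\notin\S$. Then
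$\alpha_\mu(B)\subseteq B_\S$. There is such a $\mu$ which agrees with
$\varepsilon$ on $A_\S$, and for it $\alpha_\mu$ is a projection onto $B_\S$
which commutes with equivariant maps.

If $\alpha$ is ergodic, then each $B_\S$ is finite dimensional \cite{Bo}, and
$\alpha_\h=\varphi(\cdot)1$ for the unique invariant state $\varphi$. Unital
equivariant maps preserve the invariant states. The action is unitary for the
form $\langle b,c\rangle=\varphi(c^*b)$. Hence the adjoint of an equivariant
map between finite dimensional invariant subspaces is equivariant. By
(\ref{orth2}) the action $\alpha^n$ is ergodic, with the faithful invariant
state $\varphi_n=\tr(\rho_n\,\cdot)/d_n$, where $\rho_n=\rho_{u^n}$.

The next lemma is in essence contained in the proofs of finite multiplicity in
\cite{HLS} and \cite{Bo}. We include the argument because we need a constant
which does not depend on $B$.

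\begin{lemma}\label{norms}
For each finite $\S\subseteq\hat A$ there is a constant $C_\S$ such that
$\|b\|^2\leq C_\S\,\varphi(b^*b)$ for every ergodic action $(B,\alpha)$ and
every $b\in B_\S$. If moreover $b\geq0$, then $\|b\|\leq C_\S\,\varphi(b)$.
\end{lemma}

\begin{proof}
Passing to $b^*$ and to the conjugate of $\S$, we may prove the inequality with
$\varphi(bb^*)$ instead. Write $\alpha(b)=\sum b^\gamma_{jk}\ot u^\gamma_{jk}$.
The counit and coassociativity give
\[ b=\sum_{\gamma,k}b^\gamma_{kk},\qquad
\alpha(b^\gamma_{jk})=\sum_l b^\gamma_{lk}\ot u^\gamma_{lj}. \]
Since $u^\gamma$ is unitary, $\sum_j b^\gamma_{jk}(b^\gamma_{jk})^*$ is fixed
by $\alpha$. It is therefore a scalar $c^\gamma_k$, and
$\|b^\gamma_{kk}\|^2\leq c^\gamma_k$. Let $g>0$ be the least eigenvalue of the
Gram matrix of the basis $\{u^\gamma_{jk}\}$ of $A_\S$ for the inner product
$\h(xy^*)$. Then
\[ \varphi(bb^*)1=(\id\ot\h)(\alpha(b)\alpha(b)^*)
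\geq g\sum_{\gamma,k}c^\gamma_k\,1 . \]
By the Cauchy-Schwarz inequality the constant
$g^{-1}\sum_{\gamma\in\S}\dim\gamma$ works. The last statement follows from
$\varphi(b^2)\leq\|b\|\varphi(b)$.
\end{proof}

\subsection{Induced Lip-norms}

A Lip-norm on an operator system $X$ is a densely finite seminorm on $X_{sa}$
which vanishes exactly on $\R1$, and whose unit ball is totally bounded modulo
$\R1$ \cite{Re2}. A Lip-norm $L$ gives a metric
$\sup\{\|\Phi(x)-\Psi(x)\| : L(x)\leq1\}$ on the set $UCP_k(X)$ of ucp maps
$X\to M_k(\C)$. Given $(X,L_X)$ and $(Y,L_Y)$, consider the Lip-norms on
$X\oplus Y$ with quotients $L_X$ and $L_Y$. Kerr's complete distance \cite{Ke}
is the infimum, over these Lip-norms, of the supremum over $k$ of the Hausdorff
distance between $UCP_k(X)$ and $UCP_k(Y)$. Using only $k=1$ gives Rieffel's
distance \cite{Re1}, which is therefore no larger.

Following \cite{Li}, a Lip-norm $L_A$ on $A$ is regular if it is finite on
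$\A_{sa}$. Let $\D$ be the norm closure of
$\{a\in A_{sa}\mid L_A(a)\leq1,\ \h(a)=0\}$. It is compact, convex and
symmetric.

\begin{definition}\label{faithful}
We call $L_A$ faithful if $\h(a^2)>0$ for every nonzero $a\in\D$.
\end{definition}

If $A$ is coamenable then $\h$ is faithful, and so is every Lip-norm. Faithful
regular Lip-norms exist whenever $\hat A$ is countable.

\begin{example}
Enumerate the nontrivial elements $\gamma_1,\gamma_2,\dots$ of $\hat A$, and
let $a_k$ be the $\gamma_k$-component of $a\in\A$. Put
$L_A(a)=\sum_k2^k\|a_k\|$ on $\A_{sa}$, and $L_A=\infty$ elsewhere. Then $\D$
lies in the compact set of sums $\sum a_k$ with $\|a_k\|\leq2^{-k}$. If such a
sum $a$ has $\h(a^*a)=0$, then every $a_k$ vanishes by (\ref{orth}). So $L_A$
is a faithful regular Lip-norm. It is also left- and right-invariant, since
convolution by a state acts contractively on each component.
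\end{example}

The following lemma replaces Lemma 8.6 of \cite{Li}, where coamenability is
used to produce a state. We will not need positivity.

\begin{lemma}\label{approx}
Let $L_A$ be faithful and let $\delta>0$. There is a hermitian $\mu\in A'$,
supported on a finite set $\S$, such that
$|\varepsilon(a)-\mu(a)|\leq\delta L_A(a)$ for all $a\in A_{sa}$.
\end{lemma}

\begin{proof}
For $y\in\A$ the functional $\mu_y(a)=\frac12(\h(ya)+\h(ay^*))$ is hermitian
and finitely supported. Suppose that $\varepsilon|_\D$ is not a uniform limit
of functions $\mu_y|_\D$. By the Hahn-Banach theorem there is a real measure
$m$ on $\D$ of norm one which annihilates every $\mu_y$ but not $\varepsilon$.
The element $a_0=\int a\,dm(a)$ lies in $\D$, and $\varepsilon(a_0)\neq0$.
Using $y$ and $iy$ we get $\h(ya_0)=0$ for all $y\in\A$, hence $\h(a_0^2)=0$.
This contradicts faithfulness. So $|\varepsilon-\mu_y|\leq\delta$ on $\D$ for
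some $y$, and we take $\mu=\mu_y+(1-\mu_y(1))\h$.
\end{proof}

Let $L_A$ be faithful and regular. Let $X$ be a unital C$^*$-algebra with an
ergodic action, or a finite dimensional invariant operator subsystem of one.
Li's induced seminorm is
\[ L_X(b)=\sup_{\theta\in S(X)}L_A((\theta\ot\id)\alpha(b)). \]
Put $R=\max_\D|\varepsilon|$, so that $|\varepsilon-\h|\leq RL_A$. Evaluating
at states of $X$, we obtain for $\mu$ as in the lemma and $b\in X_{sa}$
\begin{equation}\label{lipest}
\|b-\alpha_\mu(b)\|\leq\delta L_X(b),\qquad
\|b-\varphi(b)1\|\leq R\,L_X(b).
\end{equation}
As $\alpha_\mu$ is bounded and of finite rank, the unit ball of $L_X$ is
totally bounded modulo scalars. By regularity $L_X$ is finite on self-adjoint
elements of spectral subspaces. Thus $L_X$ is a Lip-norm. Equivariant ucp maps
do not increase these Lip-norms, since they pull states back to states.

\section{The Limit of the Matrix Algebras}

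\subsection{Asymptotic Multiplicativity}

Let $f_n$ be the projection of $\H^{\ot n}$ onto $\H^n$, and let $\H^0=\C$. The
invariant subspace $\H^n\ot\H^k$ contains $\xi^{n+k}$, so
$\H^{n+k}\subseteq\H^n\ot\H^k$. For $n\leq m$ we can therefore define
\[ \psi_{n,m}:B(\H^n)\to B(\H^m),\qquad \psi_{n,m}(T)=f_m(T\ot1)|_{\H^m}. \]
These maps are ucp and equivariant, and $\psi_{m,k}\psi_{n,m}=\psi_{n,k}$. For
$T\in B(\H^r)$ and $n\geq r$ we write $T_n=\psi_{r,n}(T)$. Everything else in
this section rests on the following proposition.

\begin{proposition}\label{mult}
For all $S,T\in B(\H^r)$ we have
\[ \lim_{n\to\infty}\ \sup_{m\geq n}\|\psi_{n,m}(S_nT_n)-S_mT_m\|=0 . \]
\end{proposition}

\begin{proof}
By polarization we may assume that $S=T^*$. Put
\[ D_{n,m}=\psi_{n,m}(T_n^*T_n)-T_m^*T_m,\qquad t_n=\varphi_n(T_n^*T_n). \]
The Schwarz inequality for ucp maps gives $D_{n,m}\geq0$. Since
$\varphi_m\psi_{n,m}=\varphi_n$, we have $\varphi_m(D_{n,m})=t_n-t_m$. Hence
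$t_n$ decreases to a limit $t_\infty\geq0$.

Choose finite sets $\S_0,\S\subseteq\hat A$ with $T\in B(\H^r)_{\S_0}$ and
$A_{\S_0}^*A_{\S_0}\subseteq A_\S$. By equivariance
$T_n\in B(\H^n)_{\S_0}$ for all $n$, and so $D_{n,m}\in B(\H^m)_\S$ for all $n$
and $m$. Lemma \ref{norms} now gives
$\|D_{n,m}\|\leq C_\S(t_n-t_\infty)$, which tends to zero.
\end{proof}

Thus we have a generalized inductive system in the sense of \cite{BK}, and we
form its limit. Let $\iota^r(T)$ be the class of the sequence $(T_n)$ in the
quotient of $\prod_nB(\H^n)$ by the ideal of null sequences. The maps $\iota^n$
are ucp, and $\iota^m\psi_{n,m}=\iota^n$. Let $\B^\infty$ be the closure of the
union of their ranges.

\begin{proposition}\label{limit}
$\B^\infty$ is a C$^*$-algebra, and it has an ergodic action $\alpha$ of $A$
for which the $\iota^n$ are equivariant. If $(b_n)$ represents
$b\in\B^\infty$, then $\|b_n\|\to\|b\|$ and $\varphi_n(b_n)\to\varphi(b)$.
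\end{proposition}

\begin{proof}
Proposition \ref{mult} shows that
\begin{equation}\label{product}
\iota^r(S)\iota^r(T)=\lim_{n\to\infty}\iota^n(S_nT_n),
\end{equation}
so $\B^\infty$ is a C$^*$-algebra. The sequence $\|T_n\|$ decreases, and its
limit is $\|\iota^r(T)\|$. We set
\[ \alpha(\iota^r(T))=(\iota^r\ot\id)\alpha^r(T)=(\iota^n\ot\id)\alpha^n(T_n).\]
The right side has norm at most $\|T_n\|$ for every $n$. So $\alpha$ is well
defined, and it extends to a contraction $\B^\infty\to\B^\infty\ot A$. It is
unital and $*$-preserving. It is multiplicative, by (\ref{product}) applied to
$S,T$ and to the finitely many coefficients of $\alpha^r(S),\alpha^r(T)$.
Coassociativity and the density condition for an action are inherited from the
$\alpha^r$. Finally $\alpha_\h(\iota^r(T))=\varphi_r(T)1$, so $\alpha$ is
ergodic and $\varphi\iota^r=\varphi_r$. The two limits in the statement hold
for $b=\iota^r(T)$, and hence for all $b$ by density.
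\end{proof}

\subsection{The Quantization Maps}

We obtain $\beta^n$ as the adjoint of $\iota^n$.

\begin{lemma}\label{beta}
There is an equivariant ucp map $\beta^n:\B^\infty\to B(\H^n)$ such that
\begin{equation}\label{adjoint}
\varphi_n(T\beta^n(b))=\varphi(\iota^n(T)b)
\qquad\text{for all } T\in B(\H^n),\ b\in\B^\infty.
\end{equation}
\end{lemma}

\begin{proof}
Extend $Y\in B(\H^m)$ by zero to $\H^n\ot\H^{m-n}$, and define a completely
positive map by
\[ \psi_{n,m}^\dagger(Y)=\frac{d_n}{d_m}(\id\ot\tr)
\big((1\ot\rho_{m-n}^{1/2})Y(1\ot\rho_{m-n}^{1/2})\big). \]
The operator $\rho_n\ot\rho_{m-n}$ commutes with $f_m$ and restricts to
$\rho_m$. Therefore
\[ \varphi_n(T\psi_{n,m}^\dagger(Y))
=d_m^{-1}\tr\big((\rho_n\ot\rho_{m-n})(T\ot1)Y\big)
=\varphi_m(\psi_{n,m}(T)Y). \]
So $\psi_{n,m}^\dagger$ is the adjoint of $\psi_{n,m}$, and is equivariant.
Taking $Y=1$ shows that it is unital. If $(b_m)$ represents $b$ and $Y=b_m$,
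the right side converges to $\varphi(\iota^n(T)b)$. Since $\varphi_n$ is
faithful, $\beta^n(b)=\lim_m\psi^\dagger_{n,m}(b_m)$ exists and satisfies
(\ref{adjoint}). A positive matrix over $\B^\infty$ lifts to a sequence of
positive matrices, so $\beta^n$ is ucp. Each
$\beta^n\iota^r=\lim_m\psi^\dagger_{n,m}\psi_{r,m}$ is equivariant, and hence
so is $\beta^n$.
\end{proof}

\begin{theorem}\label{lift}
For every $b\in\B^\infty$ the sequence $(\beta^n(b))$ represents $b$, and
$\iota^n\beta^n(b)\to b$ in norm.
\end{theorem}

\begin{proof}
All of the maps are contractions, so we may assume that $b=\iota^r(T)$. Put
$Y_n=\beta^n(b)$. By (\ref{adjoint}) and the Schwarz inequality,
\[ \varphi_n(T_n^*Y_n)=\varphi(b^*b),\qquad
\varphi_n(Y_n^*Y_n)\leq\varphi_n(\beta^n(b^*b))=\varphi(b^*b). \]
Expanding the square, we get
\[ \varphi_n((Y_n-T_n)^*(Y_n-T_n))\leq\varphi_n(T_n^*T_n)-\varphi(b^*b), \]
which tends to zero by Proposition \ref{limit}. If $T\in B(\H^r)_\S$, then
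$Y_n-T_n\in B(\H^n)_\S$ for all $n$. So $\|Y_n-T_n\|\to0$ by Lemma
\ref{norms}. Since $\iota^n(T_n)=b$, both claims follow.
\end{proof}

This proves Theorem \ref{main}(a). The continuous sections of the field are the
families $(b_1,b_2,\dots;b)$ in which $(b_n)$ represents $b$. The sequences
$(\beta^n(bc))$ and $(\beta^n(b)\beta^n(c))$ both represent $bc$, so their
difference tends to zero.

We note two consequences. If $b\geq0$ and $\varphi(b)=0$, then every
$\beta^n(b)$ vanishes, and so $b=0$. Thus $\varphi$ is faithful, even when $\h$
is not. It then follows from (\ref{adjoint}) that the invariant operator system
$\B^n=\beta^n(\B^\infty)$ is
\begin{equation}\label{range}
\B^n=(\ker\iota^n)^\perp .
\end{equation}

\begin{remark}
The vector $\xi$ was used only to get the inclusions
$\H^{n+k}\subseteq\H^n\ot\H^k$. Parts (a) and (b) of Theorem \ref{main} hold,
with the same proofs, for any equivariant subproduct system with irreducible
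fibres.
\end{remark}

\section{Berezin Quantization Without the Kac Condition}

\subsection{The Berezin Symbol and Minimal Growth}

Since $\omega_m\psi_{n,m}=\omega_n$, the formula
$\omega(b)=\lim_n\omega_n(b_n)$ defines a state on $\B^\infty$. Put
$\s=(\omega\ot\id)\alpha:\B^\infty\to A$. This map is ucp and equivariant, and
\[ \s\iota^n=\s^n,\qquad \varepsilon\s=\omega,\qquad \h\s=\varphi . \]
It is the only continuous map with the first property. It is multiplicative
exactly when $\omega$ is. To decide when this happens, we define $Q_n\in B(\H)$
by
\[ \langle Q_n\eta,\eta\rangle=\|f_{n+1}(\eta\ot\xi^n)\|^2 . \]
From $P\ot P^n\leq f_{n+1}$ and $f_{n+2}\leq f_{n+1}\ot1$ we see that $Q_n$
decreases to an operator $Q$ with $P\leq Q\leq1$.

\begin{lemma}\label{ratio}
We have $\tr(\rho^{-1}Q_n)=d_{n+1}/d_n$. Consequently $\xi$ has minimal growth
if and only if $Q=P$. In that case $\xi$ is an eigenvector of $\rho$.
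\end{lemma}

\begin{proof}
View $f=f_{n+1}$ as an operator on $\H\ot\H^n$. It commutes with
$u_{13}u^n_{23}$, so $u_{13}^*f_{12}u_{13}=u^n_{23}f_{12}(u^n_{23})^*$. Apply
$\h$ to the third leg and use (\ref{orth2}):
\[ d_1^{-1}\,1\ot(\tr\ot\id)((\rho^{-1}\ot1)f)=(\id\ot\varphi_n)(f)\ot1 . \]
Hence $(\tr\ot\id)((\rho^{-1}\ot1)f)$ is a scalar $c$. Applying
$\tr(\rho_n^{-1}\,\cdot)$ gives $cd_n=d_{n+1}$, and applying $\omega_n$ gives
$c=\tr(\rho^{-1}Q_n)$. It follows that
\[ \lim_n d_n^{1/n}=\tr(\rho^{-1}Q)
=\langle\rho^{-1}\xi,\xi\rangle+\tr(\rho^{-1}(Q-P)), \]
which proves the second claim. Finally,
$\|\rho^{-1}\xi\|^n=\|\rho_n^{-1}\xi^n\|\leq d_n$. So minimal growth gives
$\|\rho^{-1}\xi\|\leq\langle\rho^{-1}\xi,\xi\rangle$, which is the case of
equality in the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}\label{character}
The map $\s$ is a $*$-homomorphism if and only if $\xi$ has minimal growth. It
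is then injective.
\end{proposition}

\begin{proof}
Suppose that $Q=P$. The orthogonal complement of $\xi^r$ in $\H^{\ot r}$ is
spanned by vectors $\zeta\ot\eta\ot\xi^j$ with $\eta\in\H$, $\eta\perp\xi$ and
$0\leq j<r$. Since $f_{r+n}\leq1\ot f_{1+j+n}$, we have
\[ \|f_{r+n}(\zeta\ot\eta\ot\xi^{j+n})\|^2
\leq\|\zeta\|^2\langle Q_{j+n}\eta,\eta\rangle\longrightarrow0 . \]
So for $T\in B(\H^r)$,
\[ T_{r+n}\xi^{r+n}=f_{r+n}(T\xi^r\ot\xi^n)=\omega_r(T)\xi^{r+n}+o(1). \]
Hence $\omega(c\,\iota^r(T))=\omega(c)\omega(\iota^r(T))$ for every
$c\in\B^\infty$. Thus $\omega$ and $\s$ are multiplicative. Since
$\h\s=\varphi$ is faithful, $\s$ is injective.

Conversely, suppose that $\omega$ is multiplicative. Let $\eta\perp\xi$, let
$T=\langle\,\cdot\,,\xi\rangle\eta$, and let $b=\iota^1(T)$. Then
$\langle Q\eta,\eta\rangle=\omega(b^*b)=|\omega(b)|^2=0$. So $Q$ vanishes on
$\xi^\perp$, and $Q=P$.
\end{proof}

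\subsection{The Berezin Adjoint and the State Stabilizer}

We next find the range of $\s$. For this we need the adjoint of $\s^n$ on all
of $A$. It turns out to be a compression of the GNS representation of $\h$.

\begin{lemma}\label{toeplitz}
Suppose that $\xi$ is an eigenvector of $\rho$. There is an equivariant ucp map
$\bs^n:A\to B(\H^n)$ with $\varphi_n(T\bs^n(a))=\h(\s^n(T)a)$ for all $T$ and
$a$. Moreover, $(\ker\s^n)^\perp$ is the cyclic subspace generated by $P^n$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $e_1=\xi^n,e_2,\dots$ of $\H^n$ with
$\rho_ne_j=r_je_j$. Let $e_{jk}$ be the matrix units and let $z_j=u^n_{1j}$, so
that $\s^n(e_{jk})=z_jz_k^*$. Define
\[ \bs^n(a)=r_1d_n\sum_{j,k}\h(z_k^*az_j)\,e_{kj}. \]
This map is completely positive, and it is unital by (\ref{orth}). The
orthogonality relations also give $\h(z_jy)=r_1r_j\h(yz_j)$ for $y\in\A$, and
hence for $y\in A$. Therefore
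\[ \h(z_jz_k^*a)=r_1r_j\h(z_k^*az_j)=\varphi_n(e_{jk}\bs^n(a)). \]
So $\bs^n$ is the adjoint of $\s^n$. It is thus equivariant on $\A$, and on $A$
by continuity.

We have $\s^n(T)=0$ exactly when $\omega_n(\alpha^n_\mu(T))=0$ for all
$\mu\in A'$. Since $\omega_n$ is a multiple of $\varphi_n(P^n\,\cdot)$, the
kernel of $\s^n$ is the largest invariant subspace orthogonal to $P^n$. This
gives the last claim.
\end{proof}

\begin{lemma}\label{stab}
A state $\mu$ of $A$ is in $H$ if and only if $\mu\s=\omega$.
\end{lemma}

\begin{proof}
If $\mu\in H$, then the state $\mu\s^n=\omega_n\alpha^n_\mu$ takes the value
$1$ at $P^n$, so it equals $\omega_n$. Conversely, suppose that
$\mu\s^n=\omega_n$ and let $Y=\alpha^n_\mu(P^n)$. Then $0\leq Y\leq1$ and
$\omega_n(Y)=1$, so $Y\geq P^n$. But $\varphi_n(Y)=\varphi_n(P^n)$ by
invariance, and $\varphi_n$ is faithful. So $Y=P^n$.
\end{proof}

\begin{theorem}\label{homog}
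Suppose that $\xi$ has minimal growth. Then $\s(\B^\infty)=A^H$ and
$\bs^n\s=\beta^n$, and $\B^n$ is the cyclic subspace generated by $P^n$.
\end{theorem}

\begin{proof}
Since $\s$ is multiplicative, $\h(\s^n(T)\s(b))=\varphi(\iota^n(T)b)$.
Comparing with (\ref{adjoint}) gives $\bs^n\s=\beta^n$. Since $\s$ is
injective, $\ker\s^n=\ker\iota^n$. The description of $\B^n$ now follows from
(\ref{range}) and Lemma \ref{toeplitz}.

For $\mu\in H$, Lemma \ref{stab} gives
$(\mu\ot\id)\Delta\s(b)=(\mu\s\ot\id)\alpha(b)=\s(b)$. So
$\s(\B^\infty)\subseteq A^H$. For the other inclusion, consider the states
$\mu_n=\omega_n\bs^n$ of $A$. By equivariance the Berezin transform is
\begin{equation}\label{transform}
\s^n\bs^n=(\mu_n\ot\id)\Delta .
\end{equation}
By Theorem \ref{lift}, $\mu_n\s(b)=\omega_n(\beta^n(b))\to\omega(b)$. So if a
subnet of $(\mu_n)$ converges weak$^*$ to $\mu$, then $\mu\in H$. For
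$a\in A^H$, the elements $(\mu_n\ot\id)\Delta a$ converge in norm along this
subnet to $(\mu\ot\id)\Delta a=a$. They lie in the closed subspace
$\s(\B^\infty)$ by (\ref{transform}), and hence so does $a$.
\end{proof}

Proposition \ref{character} and Theorem \ref{homog} together prove Theorem
\ref{main}(c).

\subsection{Convergence in Complete Quantum Gromov-Hausdorff Distance}

We now drop the growth condition, and fix a faithful regular Lip-norm $L_A$.
Let $L$ and $L_n$ be the induced Lip-norms on $\B^\infty$ and $\B^n$. The
argument follows \cite{Re3} and Sections 4.4 and 4.5 of \cite{Sa}, arranged so
that $L_A$ need not be invariant.

\begin{proposition}\label{estimate}
There are positive numbers $\delta_n\to0$ such that, for all self-adjoint
$b\in\B^\infty$ and $T\in\B^n$,
\[ \|b-\iota^n\beta^n(b)\|\leq\delta_nL(b),\qquad
\|T-\beta^n\iota^n(T)\|\leq\delta_nL_n(T). \]
\end{proposition}

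\begin{proof}
Let $\delta>0$, and take $\mu$ and $\S$ from Lemma \ref{approx}. Let $\eta_n$
be the norm of $\id-\iota^n\beta^n$ on $\B^\infty_\S$. This space is finite
dimensional, so $\eta_n\to0$ by Theorem \ref{lift}. Take $n$ so large that
$\eta_n\leq\frac12$. Any $Y\in\B^n_\S$ is of the form $\beta^n(c)$ with
$c\in\B^\infty_\S$. Then $\|c\|\leq\|\iota^n(Y)\|+\eta_n\|c\|$, so
$\|c\|\leq2\|Y\|$, and
\begin{equation}\label{reverse}
\|Y-\beta^n\iota^n(Y)\|=\|\beta^n(c-\iota^n\beta^n(c))\|\leq2\eta_n\|Y\| .
\end{equation}
Now let $L_n(T)\leq1$. Subtracting a scalar, we may assume that
$\varphi_n(T)=0$. By (\ref{lipest}), the element
$Y=\alpha^n_\mu(T)\in\B^n_\S$ has $\|T-Y\|\leq\delta$ and
$\|Y\|\leq R+\delta$. Hence
\[ \|T-\beta^n\iota^n(T)\|\leq2\delta+2\eta_n(R+\delta). \]
In the same way $\|b-\iota^n\beta^n(b)\|\leq2\delta+\eta_n(R+\delta)$ when
$L(b)\leq1$. Both bounds are less than $3\delta$ for large $n$, and $\delta$
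was arbitrary.
\end{proof}

\begin{theorem}\label{distance}
The complete distance between $(\B^n,L_n)$ and $(\B^\infty,L)$ is at most
$2\delta_n$.
\end{theorem}

\begin{proof}
On the self-adjoint part of $\B^\infty\oplus\B^n$ put
\[ \tilde L(b,T)=\max\{L(b),\ L_n(T),\ \delta_n^{-1}\|b-\iota^n(T)\|\}. \]
This vanishes exactly on the scalars. If $\tilde L(b,T)\leq1$ and
$\varphi(b)=0$, then $|\varphi_n(T)|\leq\delta_n$, so such pairs form a totally
bounded set. Thus $\tilde L$ is a Lip-norm. We have
$\tilde L(\iota^n(T),T)=L_n(T)$ and $\tilde L(b,\beta^n(b))=L(b)$, so its
quotients are $L_n$ and $L$.

If $\tilde L(b,T)\leq1$, then $\|b-\iota^n(T)\|\leq\delta_n$ and
\[ \|T-\beta^n(b)\|\leq\|T-\beta^n\iota^n(T)\|+\|\iota^n(T)-b\|
\leq2\delta_n. \]
So for every $k$, each $\Phi\in UCP_k(\B^\infty)$ is within $\delta_n$ of
$\Phi\iota^n\in UCP_k(\B^n)$, and each $\Psi\in UCP_k(\B^n)$ is within
$2\delta_n$ of $\Psi\beta^n\in UCP_k(\B^\infty)$.
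\end{proof}

This completes the proof of Theorem \ref{main}. By (\ref{range}), $\B^n$ is all
of $B(\H^n)$ when $\iota^n$ is injective, as it is in every example of Section
6. We do not know the answer to the following question.

\begin{question}
Does Theorem \ref{main}(b) always hold with $B(\H^n)$ in place of $\B^n$?
\end{question}

\section{Extension to Ergodic $A$-Module Algebras}

Let $\pi:N\to A\ot N$ be an ergodic action on a unital C$^*$-algebra. As in
Section 5 of \cite{Sa}, for $n\in\N\cup\{\infty\}$ we consider
\begin{align*}
M^n&=\{w\in\B^n\ot N\mid(\alpha\ot\id)w=(\id\ot\pi)w\},\\
N^H&=\{x\in N\mid(\mu\ot\id)\pi(x)=x\text{ for all }\mu\in H\},
\end{align*}
where $\alpha$ denotes the action on $\B^n$. For self-adjoint $w\in M^n$ put
\[ \Lambda(w)=\sup\{\|(\alpha_\mu\ot\id)w\| \;:\;
\mu\in A'\text{ hermitian},\ |\mu|\leq L_A\text{ on }A_{sa}\}. \]
Here we use the C$^*$-norm, while the seminorm of \cite{Sa} uses only product
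states. The two agree if $N$ is commutative and $L_A$ is lower semicontinuous.

\begin{theorem}
Let $L_A$ be faithful and regular. Then $\Lambda$ is a Lip-norm on each $M^n$,
and the finite dimensional spaces $(M^n,\Lambda)$, $n\in\N$, converge to
$(M^\infty,\Lambda)$ in complete quantum Gromov-Hausdorff distance. If $\xi$
has minimal growth, then $N^H$ is a C$^*$-algebra isomorphic to $M^\infty$.
\end{theorem}

\begin{proof}
The maps $\iota^n\ot\id$ and $\beta^n\ot\id$ restrict to ucp maps between $M^n$
and $M^\infty$ which do not increase $\Lambda$, and $\iota^n\beta^n\ot\id$
converges pointwise to the identity. By regularity $\Lambda$ is finite on
$M^n_{sa}$ for $n<\infty$, so it is densely finite on $M^\infty_{sa}$.

If $w\in M^n$ and $\mu$ is supported on $\S$, the defining relation shows that
$(\alpha_\mu\ot\id)w$ lies in the finite dimensional space $\B^n_\S\ot N_\S$.
In particular $M^n$ is finite dimensional for $n<\infty$, and
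$(\alpha_\h\ot\id)w$ is a scalar. For $\mu$ as in Lemma \ref{approx}, the
definition of $\Lambda$ gives
\[ \|w-(\alpha_\mu\ot\id)w\|\leq\delta\Lambda(w),\qquad
\|w-(\alpha_\h\ot\id)w\|\leq R\Lambda(w). \]
These inequalities replace (\ref{lipest}), and show that $\Lambda$ is a
Lip-norm. A map of rank at most $k$ has completely bounded norm at most $k$
times its norm. So (\ref{reverse}), and the bound on $\id-\iota^n\beta^n$,
remain true after tensoring with $N$ if we multiply $\eta_n$ by
$\dim\B^\infty_\S$. The proofs of Proposition \ref{estimate} and Theorem
\ref{distance} now apply without further change.

Suppose that $\xi$ has minimal growth, and identify $\B^\infty$ with $A^H$. Let
$x\in N^H$, and take the subnet $\mu_n\to\mu\in H$ from the proof of Theorem
\ref{homog}. By (\ref{transform}),
\[ \pi(x)=((\mu\ot\id)\Delta\ot\id)\pi(x)
=\lim\,(\s^n\bs^n\ot\id)\pi(x)\in A^H\ot N, \]
so $\pi(x)\in M^\infty$. Conversely, let $w\in M^\infty$ and
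$x=(\varepsilon\ot\id)w$. Applying $\varepsilon$ to the first leg of the
defining relation gives $w=\pi(x)$. Each $\mu\in H$ agrees with $\varepsilon$
on $A^H$ by Lemma \ref{stab}, so $x\in N^H$. Thus the injective
$*$-homomorphism $\pi$ maps $N^H$ onto the C$^*$-algebra $M^\infty$.
\end{proof}

\section{Examples}

\subsection{Quantum Flag Manifolds}

Let $G$ be a simply connected compact semisimple Lie group and let $q\geq1$. We
use the conventions of \cite{BGN} and of Section 2.4 of \cite{NT}. The
generators of $U_q\mathfrak g$ satisfy $K_i^*=K_i$ and $E_i^*=F_iK_i$, and
$E_i$ and $F_i$ act on tensor products by
\begin{equation}\label{coproduct}
E_i\ot1+K_i\ot E_i \qquad\text{and}\qquad F_i\ot K_i^{-1}+1\ot F_i .
\end{equation}
For $q=1$ we take $K_i=1$. We need the following facts from Chapter 2 of
\cite{NT}. The quantum group $A=C(G_q)$ is coamenable. Its weight
multiplicities and fusion rules do not depend on $q$. The operator $\rho^{-1}$
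acts on vectors of weight $\nu$ by $q^{(\nu,2\varrho)}$, where $2\varrho$ is
the sum of the positive roots.

Let $\lambda$ be a dominant weight, with value $\lambda_i$ on the $i$-th simple
coroot. Let $\Pi:C(G_q)\to C(K_q)$ be the quantum subgroup corresponding to the
maximal torus together with those $E_i,F_i$ for which $\lambda_i=0$. The
quantum flag manifold is
\[ C(K_q\backslash G_q)=\{a\in C(G_q)\mid(\Pi\ot\id)\Delta a=1\ot a\}. \]

\begin{proof}[Proof of Theorem \ref{flag}]
The vector $\xi^n$ is a highest weight vector, so $\H^n=V_{n\lambda}$ and $\xi$
is primitive-like. The largest eigenvalue of $\rho_n^{-1}$ is attained at
$\xi^n$. Hence
\[ \langle\rho^{-1}\xi,\xi\rangle^n\leq d_n
\leq\langle\rho^{-1}\xi,\xi\rangle^n\dim V_{n\lambda}. \]
By Weyl's formula $\dim V_{n\lambda}$ is a polynomial in $n$, so $\xi$ has
minimal growth.

As a module $B(\H^n)=V_{n\lambda}\ot V_{n\lambda}^*$, and $P^n=\xi^n\ot\zeta$
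with $\zeta$ a lowest weight vector. Such a vector is well known to be cyclic.
Indeed, by (\ref{coproduct}), applying the $E_i$ produces all of
$\xi^n\ot V_{n\lambda}^*$. If a submodule contains $\eta\ot V_{n\lambda}^*$,
then it contains $F_i\eta\ot V_{n\lambda}^*$. So $P^n$ is cyclic. Thus
$\B^n=B(V_{n\lambda})$ by Theorem \ref{homog}, and $\s^n$ is injective by Lemma
\ref{toeplitz}.

It remains to identify $A^H$. It is the closed span of the elements $z_jz_k^*$
of Lemma \ref{toeplitz}, as $n$ varies. The line $\C\xi^n$ is invariant under
$K_q$, so $(\Pi\ot\id)\Delta z_j=\chi\ot z_j$ for a unitary $\chi$ which does
not depend on $j$. Hence $A^H\subseteq C(K_q\backslash G_q)$.

We now compare multiplicities. The multiplicity $m_\nu$ of $V_\nu$ in
$C(K_q\backslash G_q)$ is the dimension of the space of $K_q$-fixed vectors in
$V_\nu$. This number and the multiplicity of $V_\nu$ in $B(V_{n\lambda})$ are
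both determined by weight multiplicities, so we may compute them at $q=1$.
There, by the multiplicity formula of \cite{PRV}, the latter equals
\[ \dim\{v\in V_\nu\mid v\text{ has weight }0,\
E_i^{n\lambda_i+1}v=0\text{ for all }i\}. \]
For large $n$ only the conditions with $\lambda_i=0$ remain, and this dimension
is $m_\nu$. Since $\s^n$ is injective, $A^H$ contains every isotypic component
of $C(K_q\backslash G_q)$. So the two algebras are equal, and Theorem
\ref{main} gives the remaining statements.
\end{proof}

\subsection{Two Crossed Products of Kac-type}

Let $\Gamma$ be $\Z/2\Z$ or $\Z$, acting on the compact group
$G=SU(2)^\Gamma$ by the shift. Let $v_k$ be the standard representation of the
$k$-th factor. Let $A=C(G)\rtimes\Gamma$, generated by $C(G)$ and a unitary $t$
with $(1\ot t)v_k(1\ot t^*)=v_{k+1}$. With the usual coproduct on $C(G)$ and
$\Delta t=t\ot t$, this is a compact quantum group \cite{Wa}. Its Haar state is
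the canonical expectation $\mathsf E:A\to C(G)$ followed by Haar measure. This
is a faithful trace, so $A$ is coamenable and of Kac-type.

Take $u=v_0(1\ot t)$ and $\xi=e_1\in\C^2$. Moving each $t$ to the right gives
\[ u^{\ot n}=(v_0\ot v_1\ot\cdots\ot v_{n-1})(1\ot t^n). \]
Therefore
\[ \H^n=\begin{cases}
\mathrm{Sym}^{\lceil n/2\rceil}\C^2\ot\mathrm{Sym}^{\lfloor n/2\rfloor}\C^2
 &\text{if }\Gamma=\Z/2\Z,\\
(\C^2)^{\ot n}&\text{if }\Gamma=\Z,\end{cases} \]
with a different copy of $SU(2)$ acting on each factor. So $\xi$ is
primitive-like, and $\alpha^n$ is the ordinary conjugation action of $G$. By
Section 6.1 with $q=1$, applied to each factor, $P^n$ is cyclic. Hence $\s^n$
and $\iota^n$ are injective. Thus our $\B^n$ and the spaces of \cite{Sa} are
both equal to $B(\H^n)$.

A state of $A$ stabilizes $P$ exactly when its restriction to $C(G)$ is
supported on $G_1=\{g\mid g_0\text{ is diagonal}\}$. Among these states are the
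$\mathrm{ev}_g\circ\mathsf E$ with $g\in G_1$, and
$(\mathrm{ev}_g\circ\mathsf E\ot\id)\Delta a=\mathsf E(a)(g\,\cdot)$. It
follows that the homogeneous space of the stabilizer of $P$ is
$C(G_1\backslash G)=C(S^2)$. In the same way $A^H=C(G_\infty\backslash G)$,
where $G_\infty=\{g\mid g_0,g_1,g_2,\dots\text{ are diagonal}\}$.

\begin{proposition}
For any regular Lip-norm on $A$, the spaces $(B(\H^n),L_n)$ converge to
$C(S^2\times S^2)$ if $\Gamma=\Z/2\Z$, and to the CAR algebra $M_{2^\infty}$ if
$\Gamma=\Z$. In neither case do they converge to $C(S^2)$. In the second case
they do not converge to $A^H$ either.
\end{proposition}

\begin{proof}
By Theorem \ref{main} they converge to $\B^\infty$. In the first case
$\dim\H^n$ grows quadratically, so $\B^\infty\cong A^H=C(S^2\times S^2)$. In
the second case $\psi_{n,m}(T)=T\ot1$, so $\B^\infty=M_{2^\infty}$. Two limits
of one sequence are at distance zero, so their state spaces are affinely
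homeomorphic \cite{Re1}. But $S^2\times S^2$ is not homeomorphic to $S^2$, and
the state space of $M_{2^\infty}$ is not a simplex.
\end{proof}

By the example in Section 2.3, $A$ has right-invariant regular Lip-norms. So
both cases contradict Theorem 1.1 of \cite{Sa}.

\begin{remark}
The difficulty is in Section 4.2 of \cite{Sa}, where conjugation by
$u^{\ot n}$ is identified with the $n$-th tensor power of conjugation by $u$.
This leads to the formula $\s^n(P^n)=\s^1(P)^n$. If $a$ is the diagonal
coefficient of $u$ at $\xi$, the two sides are $a^n(a^*)^n$ and $(aa^*)^n$.
They agree when $a$ is normal, but not in general.
\end{remark}

\subsection{The Free Unitary Quantum Groups}

Let $u$ be the fundamental representation of $A_u(m)$ with $m\geq2$. This
quantum group is not coamenable, and every $u^{\ot n}$ is irreducible
\cite{Ban}. In the appendix of \cite{Sa} it is offered as evidence that
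coamenability is needed. Theorem \ref{main} nevertheless applies. The algebras
$M_m(\C)^{\ot n}$ converge to the UHF algebra $M_{m^\infty}$ for every faithful
regular Lip-norm. Since $d_n=m^n$ and $\rho=1$, what fails here is the growth
condition, just as for the coamenable example $\Gamma=\Z$ above.

\section{Appendix}

We return to the setting of Section 6.1. The conjecture of \cite{BGN}, as
described in the introduction to that paper, makes two predictions for large
$n$. Highest weight vectors in $V_\lambda\ot V_{n\lambda}$ should be close to
vectors $\eta\ot\xi^n$, and for $\eta\perp\xi$ such vectors should be nearly
orthogonal to $V_{(n+1)\lambda}$. We did not assume either of these above. Here
we prove both in operator norm.

\begin{theorem}
Let $q\geq1$ and let $\lambda$ be any dominant weight. Let $V$ be a finite
dimensional unitary $G_q$-module, and let $p_n$ be the projection onto the span
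of the highest weight vectors in $V\ot V_{n\lambda}$. Then
\[ \|(1\ot(1-P^n))p_n\|=O(n^{-1/2}),\qquad
\|f_{n+1}((1-P)\ot P^n)\|\longrightarrow0 . \]
\end{theorem}

\begin{proof}
The square of the second norm is $\|(1-P)Q_n(1-P)\|$. This tends to zero by
Lemma \ref{ratio}, since $\xi$ has minimal growth.

Let $v$ be a unit vector in the range of $p_n$. By (\ref{coproduct}) we have
$(1\ot E_i)v=(Y_i\ot1)v$, where $Y_i=-K_i^{-1}E_i\in B(V)$. For a word
$I=(i_1,\dots,i_k)$ put $E_I=E_{i_1}\cdots E_{i_k}$ and
$Y_I=Y_{i_k}\cdots Y_{i_1}$. By induction $(1\ot E_I)v=(Y_I\ot1)v$. The $Y_i$
raise weights, so only finitely many $Y_I$ are nonzero.

Let $\nu\neq0$ be a sum of simple roots, and let $W_\nu$ be the finite set of
words $I$ for which $E_I$ has weight $\nu$. Define
\[ J_n:\ell^2(W_\nu)\to V_{n\lambda}(n\lambda-\nu),\qquad
J_n(c)=\sum_Ic_IE_I^*\xi^n . \]
This maps onto the indicated weight space. Let $v_\nu$ be the component of $v$
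in $V\ot V_{n\lambda}(n\lambda-\nu)$. The $I$-th coordinate of
$(1\ot J_n^*)v_\nu$ is obtained by pairing the second leg of $(1\ot E_I)v$ with
$\xi^n$. Hence
\begin{equation}\label{words}
\|(1\ot J_n^*)v_\nu\|^2\leq\sum_{I\in W_\nu}\|Y_I\|^2 .
\end{equation}
Since $J_n^*$ is injective, $v_\nu=0$ outside a finite set of $\nu$ which
depends only on $V$.

Fix $\nu$ and let $Z_n=J_n^*J_n$. Apply $x=\sum c_IE_I^*$ to
$\xi^{m+n}=\xi^m\ot\xi^n$. By (\ref{coproduct}), the components of the result
in the orthogonal subspaces $V_{m\lambda}(m\lambda-\nu)\ot\xi^n$ and
$\xi^m\ot V_{n\lambda}(n\lambda-\nu)$ are $x\xi^m\ot\xi^n$ and
$q^{m(\lambda,\nu)}\xi^m\ot x\xi^n$. As $q\geq1$ and $(\lambda,\nu)\geq0$, we
obtain
\[ Z_{m+n}\geq Z_m+Z_n . \]
So the kernels of the $Z_n$ decrease, and are constant from some $n_0$ on. Also
$Z_n\geq\lfloor n/n_0\rfloor Z_{n_0}$. It follows that there is a $g>0$ such
that, for $n\geq n_0$, every nonzero eigenvalue of $Z_n$ is at least $gn$.
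Since $J_n$ is surjective, $J_nJ_n^*\geq gn$. Now (\ref{words}) gives
$\|v_\nu\|^2=O(1/n)$ uniformly in $v$. Summing over the finitely many $\nu$
completes the proof.
\end{proof}

\end{document}
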